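\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{{\sf poly}}
\newcommand{\List}{{\sf List}}
\newcommand{\rics}{{\sf R1CS}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Query-Optimal IOPs of Polynomial Length via Depth-Robust Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every language in NP has an interactive oracle proof (IOP) of polynomial length with soundness error $2^{-\lambda}$ and $O(\lambda/\log n)$ queries, for every polynomially bounded $\lambda\ge \log n\cdot(\log\log n)^{1+\eps}$. This is optimal under the randomized exponential time hypothesis, and for standard soundness it answers a question of [Minzer, Zheng, FOCS 2025]. Earlier constructions lose a factor of at least $\log\log n$. The alphabet has size $n^{O(\log^{(c)} n)}$ for any chosen constant $c$, and it can be made polynomial at the cost of a factor $O(\log^* n)$ in the queries. Up to this factor, the tradeoff predicted by the sliding scale conjecture therefore holds for IOPs that make at least $(\log\log n)^{1+\eps}$ queries.

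Our main idea is to run the $\log\log n$ levels of the usual recursion simultaneously along the edges of a depth-robust graph. A cheating prover must then be lucky on a constant fraction of all queries, and luck at one level is no longer enough. As a by-product we also obtain IOPs for $\rics$ with round-by-round soundness $2^{-\lambda}$, linear length, $O(\lambda)$ queries and $O(1)$ rounds.
\end{abstract}

\section{Introduction}

When a verifier reads one symbol of a proof of polynomial length, the prover can guess the location with probability $1/\poly(n)$. One query is thus worth at most $O(\log n)$ bits of security. This paper asks whether that limit can be reached:
\begin{center}
\emph{Can a proof of polynomial length yield $\Omega(\log n)$ bits of security for each symbol read?}
\end{center}
For probabilistically checkable proofs (PCPs) \cite{AS,ALMSS}, the sliding scale conjecture \cite{BGLR} predicts that it can. The conjecture asserts that NP has PCPs of polynomial length and alphabet size with $O(1)$ queries and error $1/n$. By repetition, $O(q)$ queries would then give error $n^{-q}$ for every $q$.

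The question is equally basic for interactive oracle proofs (IOPs) \cite{BCS,RRR}, where the prover sends its proof in several rounds, interleaved with random challenges. When an IOP is compiled into a succinct argument, each query is paid for with a Merkle path, and the error required is far below $1/n$. What matters there is the number of queries per bit of security.

\subsection{Prior Works}
With a constant number of queries, PCPs reach error $2^{-(\log n)^{1-\eps}}$ \cite{DFKRS}. Dinur, Harsha and Kindler \cite{DHK} reach error $1/\poly(n)$ with $(\log\log n)^{O(1)}$ queries. Arnon, Chiesa and Yogev \cite{ACY23} give an IOP with error $1/n$ and $O(\log\log n)$ queries. Repeating it gives error $2^{-\lambda}$ with $O(\frac{\lambda}{\log n}\log\log n)$ queries, which is the best published bound that we know of for polynomial length.

A second line of work concerns linear length and the stronger notion of round-by-round soundness. STIR \cite{STIR} uses $O(\log n+\lambda\log\log n)$ queries. Minzer and Zheng \cite{MZ} use $O(\log\log n)$ rounds and $O(\lambda+\frac{\lambda^2}{\log^2 n}\log\log n)$ queries. Subsequent works obtain $O(\lambda)$ queries together with faster provers \cite{BMMS,BFRW}, and \cite{BMMS} shows that this is optimal for proximity testing of constant rate codes. Minzer and Zheng raise two questions: whether polynomial length allows $O(\lambda/\log n)$ queries, and whether the number of rounds can be made constant.

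\subsection{Main Result}

\paragraph{The $\rics$ problem:} an instance of size $n$ consists of matrices $M_1,M_2,M_3\in\F^{n\times n}$. It is satisfiable if some $z\in\F^n$ has $z_1=1$ and $M_1z\odot M_2z=M_3z$, where $\odot$ is the entrywise product.

Our proof symbols are tuples of field elements. The \emph{width} of an IOP is the largest number of field elements in a symbol, and its \emph{length} is the total number of field elements sent. We write $\log^{(c)}$ for the $c$-fold iterate of $x\mapsto\max(1,\log x)$, and $\log^* n$ for the least $c$ with $\log^{(c)}n=1$.

\begin{thm}\label{thm:main}
Fix $\eps\in(0,1]$. Let $n^4\le|\F|\le\poly(n)$, $2\le B\le n$, $1\le\lambda\le n^{1/10}$ and $1\le c\le\log^*n$. Then $\rics$ over $\F$ has a public-coin IOP with the following parameters.
\begin{itemize}
\item Completeness: perfect.
\item Soundness error: $2^{-\lambda}$.
\item Length: $O(Bn)$.
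\item Query complexity: $O\left(\frac{\lambda}{\log B}+c\cdot\frac{\lambda}{\log n}+c\cdot(\log\log n)^{1+\eps}\right)$.
\item Width: $O(\log^{(c)}n)$.
\item Round complexity: $O((\log\log n)^{1+\eps})$.
\end{itemize}
The verifier, and the honest prover given a witness, run in polynomial time.
\end{thm}

\subsubsection{Polynomial Length IOPs}
Taking $B=n$, and $c$ either constant or $\log^* n$, gives an amortized form of the sliding scale tradeoff.

\begin{cor}\label{cor:np}
Let $(\log\log n)^{1+\eps}\le q\le\poly(n)$. Every language in NP has public-coin IOPs with perfect completeness, polynomial length, soundness error $n^{-q}$, and
\begin{enumerate}
\item $O(q)$ queries and alphabet size $n^{O(\log^{(c)}n)}$, for any constant $c$; or
\item $O(q\log^*n)$ queries and alphabet size $\poly(n)$.
\end{enumerate}
\end{cor}
Here $\lambda=q\log n$. Already for $c=3$, the alphabet in the first item is smaller than the size $2^\lambda\poly(n)$ used in \cite{MZ}.

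\subsubsection{Optimality}
For $B\ge\log n$, the term $\lambda/\log B$ in Theorem~\ref{thm:main} cannot be improved. Lower bounds of this kind are due to Arnon, Bhangale, Chiesa and Yogev \cite{ABCY}. We prove the version we need in Section~\ref{sec:lower}.

\begin{thm}\label{thm:lower}
Assume the randomized exponential time hypothesis, and let $\F,B,\lambda$ be efficiently computable from $n$ and as in Theorem~\ref{thm:main}. Consider a public-coin IOP for $\rics$ over $\F$ with a polynomial time verifier, perfect completeness, soundness error $2^{-\lambda}$ and length $O(Bn)$, whose width and round complexity are at most $n^{1/10}$. Then for infinitely many $n$ it makes at least $(\lambda-2)/\log(B\log^2n)$ queries.
\end{thm}

\subsubsection{Round-by-round Soundness}
Our basic reduction, used without pipelining, gives the following.

\begin{thm}\label{thm:rbr}
Let $\F,B,\lambda$ be as in Theorem~\ref{thm:main}. Then $\rics$ has public-coin IOPs with perfect completeness, round-by-round soundness $2^{-\lambda}$, and
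\begin{enumerate}
\item length $O(n)$, $O(\lambda)$ queries, width $1$ and $O(1)$ rounds; or
\item length $O(Bn)$, $O\big(\frac{\lambda}{\log B}+\lceil\frac{\lambda}{\log n}\rceil\log\log n\big)$ queries, width $O(\lceil\frac{\lambda}{\log n}\rceil)$ and $O(\log\log n)$ rounds.
\end{enumerate}
\end{thm}
The first item answers the second question of \cite{MZ}. Its last step is a composition with a PCP of proximity, in the manner of \cite{BCGRS}. The second item gives $O(\lambda/\log B+\log\log n)$ queries for all $B\le n^{1/\log\log n}$.

\subsection{Proof Overview}

\subsubsection{The Square Root Step}
We work with \emph{claims}, which state that a table is the evaluation of a low-degree bivariate polynomial satisfying given linear equations. With $O(1)$ queries, a claim of degree $k$ can be reduced to one of degree $O(\sqrt k)$. A false claim stays false unless the prover is \emph{lucky}, which happens with probability $n^{-\Omega(1)}$. After $t\approx\log\log n$ steps the polynomial is small enough to be read.

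This is the recursion pattern of \cite{ACY23,MZ}. Our step combines the row test of Ligero \cite{AHIV} with anchoring at a random point \cite{DHK,BGKS}. It needs only elementary facts about codes.

The prover wins this protocol by being lucky at any one level. To reach error $n^{-q}$, each level therefore needs $q$ queries, for a total of $qt$.

\subsubsection{Pipelining}
We let one query serve all levels. Take a directed acyclic graph in which every vertex holds $t+1$ claims, one per level, where level $0$ is the original false claim. Along each edge $(u,v)$, and for all $\ell$ at once, we reduce the level $\ell$ claim of $u$ to the level $\ell+1$ claim of $v$. The claim at $v$ is the conjunction of what arrives on its incoming edges. All levels use the same evaluation domain and the same random points, so their tables can be interleaved, and an edge costs $O(1)$ queries.

Along an edge where the prover is unlucky, falsity advances by one level. A path of $t+1$ such edges exposes the prover, so the lucky edges must meet every path of that length. In a \emph{depth-robust} graph this takes a constant fraction of all edges. With $O(q)$ edges, it happens with probability at most $n^{-q}$.

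Depth-robust graphs go back to \cite{EGS,Sch}, and they are used in proofs of sequential work to force a long honestly computed path \cite{MMV}. The closest idea in the IOP literature is that of \cite{ACY22}, who obtain constant soundness error by running a protocol on many subsequences of a longer interaction.

\subsubsection{Reducing the Alphabet}
Interleaving makes the symbols wide. However, the analysis shows that a constant fraction of the verifier's checks fail, and this permits proof composition \cite{AS}. We encode each wide symbol, and the prover commits to everything that the verifier would have read. The result is a reduction from degree $k$ to degree $\log k$ that reads $O(q)$ field elements and has error $2n^{-q}$. Applying it $c-1$ times before a final pipeline gives width $O(\log^{(c)}n)$.

\subsection{Discussion}
Our results have three limitations. First, Theorem~\ref{thm:main} gives standard soundness only. The question of \cite{MZ} arose in the context of round-by-round soundness, and for that notion $O(\lambda/\log n)$ queries remain open. Second, we do not prove the sliding scale conjecture, because of the additive term $(\log\log n)^{1+\eps}$. Valiant's depth reduction lemma \cite{Val} shows that no graph with $O(t)$ edges has the property we use. Third, with a polynomial alphabet we lose a factor $\log^*n$. We have not optimized any constants.

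\section{Preliminaries}
Logarithms are in base $2$. We fix $\eps\in(0,1]$, allow implicit constants to depend on it, and assume that $n$ is sufficiently large. The \emph{density} of a subset is its relative size. The \emph{agreement} of two functions is the density of the set on which they are equal.

\subsection{The Interactive Oracle Proofs Model}
In a public-coin IOP, each verifier message is uniform in a set fixed in advance, and each prover message is an oracle whose shape is fixed in advance. At the end, the verifier queries the oracles and decides. We sometimes describe queries as being made earlier. This changes nothing, since the verifier's messages do not depend on the answers.

The soundness error is the largest acceptance probability on a no-instance. Round-by-round soundness $2^{-\lambda}$ means that partial transcripts can be marked \emph{doomed} so that the following hold. No-instances start doomed, prover messages preserve doom, each verifier message ends it with probability at most $2^{-\lambda}$, and doomed complete transcripts are rejected. To prove this, it suffices to attach to each verifier message a \emph{bad event} of conditional probability at most $2^{-\lambda}$, such that a no-instance is rejected whenever no bad event occurs.

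If public-coin protocols run in parallel with independent coins, the largest probability that all of them accept is the product of the individual maxima. This standard fact follows by backward induction on the rounds.

\subsection{List Decoding}
\begin{lemma}[Johnson bound]\label{lem:johnson}
A family of sets of density at least $a$, whose pairwise intersections have density at most $a^2/2$, has at most $2/a$ members.
\end{lemma}
\begin{proof}
Let there be $m$ sets, and let $X$ count those containing a random point. Put $\mu=\mathbb{E}X\ge ma$. Then $\mu^2\le\mathbb{E}X^2\le\mu+m^2a^2/2\le\mu+\mu^2/2$, so $\mu\le2$.
\end{proof}

\subsection{Proximity Generators}
We need a weak form of mutual correlated agreement \cite{WHIR}. The proof follows the elementary arguments of \cite{BKS,BGKS}.

\begin{lemma}\label{lem:mca}
Let $0<\alpha\le 1$, and let $\Hc\subseteq\F^S$ be a linear code whose distinct codewords have agreement at most $\alpha^4/8$. Say that a function \emph{fits} on $E\subseteq S$ if it equals a codeword on $E$. Let $f_1,\dots,f_M\colon S\to\F$. Except with probability $6M|S|/(\alpha^2|\F|)$ over $\gamma\in\F^M$, the following holds for every $E$ of density at least $\alpha$: if $\sum_j\gamma_jf_j$ fits on $E$, then every $f_j$ fits on $E$.
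\end{lemma}
\begin{proof}
Fix $g,f\colon S\to\F$. Call $z\in\F$ \emph{bad} if there are a set $E_z$ of density at least $\alpha$ and a codeword $h_z$, such that $g+zf=h_z$ on $E_z$ while $f$ does not fit on $E_z$. Let $\mathcal P$ be the set of pairs of codewords having agreement at least $\alpha^2/2$ with the pair $(g,f)$. By Lemma~\ref{lem:johnson}, $|\mathcal P|\le4/\alpha^2$.

Suppose that $z$ is bad and $h_z=h+zh'$ with $(h,h')\in\mathcal P$. Some $x\in E_z$ has $f(x)\ne h'(x)$, and then $z=(h(x)-g(x))/(f(x)-h'(x))$. So there are at most $4|S|/\alpha^2$ such $z$.

Let $z\neq z'$ be two of the remaining bad values, and solve $h+zh'=h_z$, $h+z'h'=h_{z'}$. The pair $(h,h')$ is not in $\mathcal P$, and it equals $(g,f)$ on $E_z\cap E_{z'}$. This intersection thus has density below $\alpha^2/2$. By Lemma~\ref{lem:johnson}, at most $2/\alpha$ values remain. In total, at most $6|S|/\alpha^2$ values are bad.

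Now suppose that the conclusion fails for $\gamma$ and $E$, and let $j$ be the largest index such that $f_j$ does not fit on $E$. Then $\gamma_j$ is bad for $g=\sum_{i<j}\gamma_if_i$ and $f=f_j$. A union bound over $j$ completes the proof.
\end{proof}

\section{Linear Claims and the Square Root Step}

\subsection{Claims}
\begin{definition}
A \emph{format} is a triple $(k,S,\theta)$ with $k\ge 1$, $S\subseteq\F$, $0<\theta\le1/24$ and $16k/\theta^8\le|S|\le n$. In this format:
\begin{itemize}
\item A \emph{message} is a pair $P=(P^1,P^2)$ of bivariate polynomials of individual degrees less than $k$. We identify it with its $2k^2$ coefficients.
\item A \emph{table} is a function $T=(T^1,T^2)\colon S^2\to\F^2$.
\item A \emph{claim} $(T,\Lambda,b)$ is a table together with a system $\Lambda P=b$ of at most $n$ linear equations.
\end{itemize}
The claim is \emph{true} if $T$ is the evaluation of a solution. It is \emph{false} if every solution has agreement less than $\theta^3$ with $T$.
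\end{definition}

Let $\List(T)$ be the set of messages with agreement at least $\theta^3$ with $T$. Define $\List(T^i)$ likewise, for single polynomials. Distinct polynomials have agreement at most $2k/|S|\le\theta^8/8$ on $S^2$, so by Lemma~\ref{lem:johnson} each of these lists has size at most $2/\theta^3$. A point is \emph{ambiguous} for $T^i$ if two members of $\List(T^i)$ are equal there. The ambiguous points have density at most
\begin{equation}\label{eq:amb}
\tfrac12(2/\theta^3)^2\cdot\theta^8/8=\theta^2/4.
\end{equation}

Fix $S_*\subseteq\F$ of size $\lceil n^{2/5}\rceil$, and let $\theta_*=n^{-1/100}$. Then $(k,S_*,\theta_*)$ is a format for every $k\le n^{0.31}$. We call claims in this format \emph{$k$-claims}.

\subsection{Testing a Claim on Rows}
Fix a claim $(T,\Lambda,b)$ in the format $(k,S,\theta)$. A \emph{row} is a pair of univariate polynomials of degree less than $k$, viewed as a vector in $\F^{2k}$. Write a message as $P(X,\cdot)=\sum_{i<k}P_iX^i$ with rows $P_i$. Write the $j$th equation as $\sum_{i<k}\ip{\Lambda_{j,i}}{P_i}=b_j$, and put $\Lambda_j(X)=\sum_{i<k}\Lambda_{j,i}X^{k-i}$. For $x\in S$ and a row $p$, define
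\[
\Phi_x(p)=\Big(p,\ \ x^{k+1}p,\ \ \big(\ip{\Lambda_j(x)}{p}-b_jx^k\big)_j\Big)\in\F^M,
\]
where $M\le4k+n\le2n$. Let $\Hc\cong\F^{2k}$ be the space of polynomials of degree at most $2k$ in which $X^k$ has coefficient zero.

\begin{lemma}\label{lem:rows}
\begin{enumerate}
\item If $\Lambda P=b$, then every coordinate of $x\mapsto\Phi_x(P(x,\cdot))$ is given by a polynomial in $\Hc$.
\item Let $(p_x)_{x\in E}$ be rows, where $E\subseteq S$ and $|E|>3k+1$. Suppose that every coordinate of $x\mapsto\Phi_x(p_x)$ equals a polynomial of $\Hc$ on $E$. Then some solution $P$ has $P(x,\cdot)=p_x$ for all $x\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any message $P$, the polynomial $\ip{\Lambda_j(X)}{P(X,\cdot)}-b_jX^k$ has degree less than $2k$. Its coefficient of $X^k$ is $\sum_i\ip{\Lambda_{j,i}}{P_i}-b_j$. So it lies in $\Hc$ exactly when the $j$th equation holds. The other coordinates involve only the powers $0,\dots,k-1$ or $k+1,\dots,2k$ of $X$. This proves the first item.

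For the second item, let $g,g'\in\Hc$ match a coordinate of $p_x$ and the same coordinate of $x^{k+1}p_x$. The polynomial $X^{k+1}g-g'$ has degree at most $3k+1$ and vanishes on $E$. It is therefore zero, which forces $\deg g<k$. Hence $p_x=P(x,\cdot)$ on $E$ for some message $P$. Each polynomial $\ip{\Lambda_j(X)}{P(X,\cdot)}-b_jX^k$ equals a member of $\Hc$ at more than $2k$ points, and so it lies in $\Hc$.
\end{proof}

Let $L_x$ be the set of rows having agreement at least $\theta$ with $T(x,\cdot)$. By Lemma~\ref{lem:johnson}, $|L_x|\le2/\theta$. Given $\gamma\in\F^M$ and $h\in\Hc$, call $x\in S$ \emph{dangerous} if $h(x)=\ip{\gamma}{\Phi_x(p)}$ for some $p\in L_x$.

\begin{lemma}\label{lem:danger}
Suppose that the claim is false. Except with probability $\theta$ over $\gamma$, for every $h\in\Hc$ the dangerous points have density at most $2\theta$.
\end{lemma}
\begin{proof}
For $1\le j\le2/\theta$, let $p_{x,j}$ be the $j$th member of $L_x$, or $0$ if there is none. For each $j$, apply Lemma~\ref{lem:mca} with $\alpha=\theta^2$ to the coordinates of $x\mapsto\Phi_x(p_{x,j})$. This is allowed because distinct members of $\Hc$ have agreement at most $2k/|S|\le\alpha^4/8$. The total failure probability is at most $12M|S|/(\theta^5|\F|)\le24/(\theta^5n^2)\le\theta$, where we used $\theta^8n\ge16$.

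Fix a $\gamma$ for which none of these applications fails, and fix $h\in\Hc$. Let $E_j$ be the set of $x$ with $|L_x|\ge j$ and $h(x)=\ip{\gamma}{\Phi_x(p_{x,j})}$. Suppose that $E_j$ has density at least $\theta^2$. Then $|E_j|\ge16k$, and Lemmas~\ref{lem:mca} and~\ref{lem:rows} give a solution $P$ with $P(x,\cdot)\in L_x$ for all $x\in E_j$. This solution has agreement at least $\theta^3$ with $T$, a contradiction. The dangerous points form the union of the sets $E_j$, so their density is at most $(2/\theta)\cdot\theta^2$.
\end{proof}

\subsection{The Step}
The step takes $r\le n/5$ claims $\Cl_i=(T_i,\Lambda_i,b_i)$ in a format $(k,S,\theta)$. It outputs one claim in a format $(k',S',\theta')$, where $k'^2\ge2rk$ and $\theta'\le\theta$. We write $\Phi_{i,x}$ for the map associated with $\Cl_i$. A polynomial of individual degrees less than $k'$ \emph{lists} the $r$ vectors of $\F^{2k}$ formed by its first $2rk$ coefficients, in a fixed order. In the honest case, $T_i$ is the evaluation of a solution $P_{(i)}$.

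\paragraph{The protocol $\texttt{Step}$.}
\begin{enumerate}
\item \textbf{V} (phase 1): For each $i$, send a random vector $\gamma_i$ with as many coordinates as $\Phi_{i,x}$.
\item \textbf{P}: Send $U^1\colon S'^2\to\F$. Honestly, it evaluates a polynomial listing $h_1,\dots,h_r\in\Hc$, where $h_i(x)=\ip{\gamma_i}{\Phi_{i,x}(P_{(i)}(x,\cdot))}$.
\item \textbf{V} (phase 2): For each $i$, send random $x_i\in S$ and $a_i^1\in S'^2$.
\item \textbf{P}: Send $U^2\colon S'^2\to\F$. Honestly, it evaluates a polynomial listing the rows $p_i=P_{(i)}(x_i,\cdot)$.
\item \textbf{V} (phase 3): For each $i$, send random $y_i\in S$ and $a_i^2\in S'^2$.
\end{enumerate}
The output claim has the table $U=(U^1,U^2)$. Its unknown is a message $(W^1,W^2)$, where $W^1$ lists $h_1,\dots,h_r$ and $W^2$ lists $p_1,\dots,p_r$. For each $i$ it has the equations
\begin{equation}\label{eq:step}
\begin{aligned}
W^1(a_i^1)&=U^1(a_i^1),&\qquad h_i(x_i)&=\ip{\gamma_i}{\Phi_{i,x_i}(p_i)},\\
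W^2(a_i^2)&=U^2(a_i^2),& p_i(y_i)&=T_i(x_i,y_i).
\end{aligned}
\end{equation}
These are five equations, since the last one takes values in $\F^2$. Their coefficients depend only on the coins and on $\Lambda_i$. Their right-hand sides are linear functions, determined by the coins, of $b_i$, $T_i(x_i,y_i)$, $U^1(a^1_i)$ and $U^2(a_i^2)$. The verifier can thus compute the output claim by reading $4r$ field elements. If all input claims are true and the prover is honest, then the output claim is true by Lemma~\ref{lem:rows}.

\begin{lemma}\label{lem:step}
For each index $i$ and each phase there is an event, ``$i$ is \emph{lucky} in this phase'', with the following properties.
\begin{enumerate}
\item It is determined by the preceding transcript and by the coins of index $i$ in that phase. Given any preceding transcript, it has probability at most $3\theta$.
\item If $\Cl_i$ is false and $i$ is lucky in no phase, then no member of $\List(U)$ satisfies the equations \eqref{eq:step} of index $i$.
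\end{enumerate}
\end{lemma}
\begin{proof}
If $\Cl_i$ is not false, let the events be empty. Otherwise define them as follows, where $L_x$ and the word ``dangerous'' refer to $\Cl_i$.
\begin{itemize}
\item Phase 1: $\gamma_i$ is one of the exceptions in Lemma~\ref{lem:danger}.
\item Phase 2: $i$ was not lucky in phase 1, and one of two things happens. Either $a_i^1$ is ambiguous for $U^1$, or some $W^1\in\List(U^1)$ has $W^1(a^1_i)=U^1(a_i^1)$ and lists an $h_i$ for which $x_i$ is dangerous.
\item Phase 3: either $a_i^2$ is ambiguous for $U^2$, or some $W^2\in\List(U^2)$ has $W^2(a^2_i)=U^2(a_i^2)$ and lists a row $p_i\notin L_{x_i}$ with $p_i(y_i)=T_i(x_i,y_i)$.
\end{itemize}
Once a non-ambiguous $a_i^1$ is fixed, there is at most one candidate $W^1$, and $x_i$ is independent of it. The same holds for $a_i^2$, $W^2$ and $y_i$. By \eqref{eq:amb} and Lemma~\ref{lem:danger}, the three probabilities are at most $\theta$, $\theta^2/4+2\theta$ and $\theta^2/4+\theta$.

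Suppose that $(W^1,W^2)\in\List(U)$ satisfies the equations of index $i$. Then $W^1\in\List(U^1)$ and $W^2\in\List(U^2)$. If $i$ is not lucky in phase 3, then $p_i\in L_{x_i}$, so $x_i$ is dangerous for $h_i$. Hence $i$ is lucky in phase 1 or in phase 2.
\end{proof}

\begin{cor}\label{cor:rep}
Apply $\texttt{Step}$ to $r$ copies of a false claim. Each phase has a bad event of conditional probability at most $(24\theta)^{r/3}$, such that the output claim is false if none of these events occurs.
\end{cor}
\begin{proof}
Let the bad event be that at least $r/3$ indices are lucky in that phase. Its probability is at most $2^r(3\theta)^{r/3}$. If no bad event occurs, then some index is never lucky.
\end{proof}

When the step is iterated with at most $D$ inputs each time, we can use the degrees $k_{\ell+1}=\lceil\sqrt{2Dk_\ell}\rceil$. They satisfy $k_{\ell+1}\le\max(k_\ell,2D)$ and $k_{\ell+1}/8D\le(k_\ell/8D)^{1/2}$. Therefore
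\begin{equation}\label{eq:deg}
k_\ell\le\max(k_0,2D)\ \text{ for all }\ell,\qquad\text{and}\qquad k_t\le16D\ \text{ if }2^t\ge\log k_0 .
\end{equation}

\section{Pipelining along a Depth-Robust Graph}

\subsection{Depth-Robust Graphs}
The following lemma is a variant of the constructions in \cite{EGS,Sch}. We include a proof.

\begin{lemma}\label{lem:graph}
There is a constant $\nu=\nu(\eps)\in(0,1)$ such that the following holds. For every $t\ge1$ one can efficiently construct a directed acyclic multigraph with $O(t^{1+\eps})$ edges, no isolated vertices and in-degrees $O(\log(t+1))$, in which every set of edges that meets all paths of $t+1$ edges has density greater than $2\nu$.
\end{lemma}
\begin{proof}
Let $H$ be the binary entropy function. Choose $\mu\in(0,1/8]$ with $1-H(4\mu)\ge1/(1+\eps/2)$. Put $\nu=\mu^2/2$ and $m=\lceil(1+\eps/2)\log(4t+4)\rceil$.

The vertex set is $\{0,1\}^m$, and $V_\sigma$ denotes the set of vertices with prefix $\sigma$. For each $\sigma$ of length less than $m$, direct a $d$-regular bipartite multigraph from $V_{\sigma0}$ to $V_{\sigma1}$, with normalized second singular value at most $\mu$. Explicit expanders allow a constant $d=d(\mu)$ \cite{HLW}. The resulting graph is acyclic, has $dm2^{m-1}=O(t^{1+\eps})$ edges, and has in-degrees at most $dm$.

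Suppose that a set $Z$ of edges has density at most $\mu^2$ and meets all paths of $t+1$ edges. Let $\phi(v)\in\{0,\dots,t\}$ be the length of a longest path that ends at $v$ and avoids $Z$. Every edge $(u,v)$ with $\phi(u)\ge\phi(v)$ lies in $Z$.

Fix $\sigma$. Let $\beta_\sigma$ be the fraction of its edges that lie in $Z$, and put $\xi=\sqrt{\beta_\sigma}+\mu$. Let $\tau_\sigma\ge0$ be the least integer such that $\phi\ge\tau_\sigma$ on at most a $\xi$ fraction of $V_{\sigma0}$. We claim that $\phi<\tau_\sigma$ on at most a $\xi$ fraction of $V_{\sigma1}$. If not, then $\tau_\sigma\ge1$, and the sets
\[
\{u\in V_{\sigma0}:\phi(u)\ge\tau_\sigma-1\}\qquad\text{and}\qquad\{v\in V_{\sigma1}:\phi(v)\le\tau_\sigma-1\}
\]
both have density greater than $\xi$. By the expander mixing lemma, more than a $\xi(\xi-\mu)\ge\beta_\sigma$ fraction of the edges of $\sigma$ run between them. All of these edges lie in $Z$, a contradiction.

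Consider the rule that predicts the bit of $v$ following the prefix $\sigma$ to be $1$ exactly when $\phi(v)\ge\tau_\sigma$. It errs on at most a $\sqrt{\beta_\sigma}+\mu$ fraction of $V_\sigma$. For a random vertex and a random position, the expectation of $\beta_\sigma$ is the density of $Z$. By concavity, the rule then errs with probability at most $2\mu$. So at least half of the vertices have at most $4\mu m$ errors.

A vertex is determined, bit by bit, by $\phi(v)$ and its set of errors. Hence $2^{m-1}\le(t+1)2^{H(4\mu)m}$, which contradicts the choice of $m$.
\end{proof}

\subsection{The Pipeline}
Define
\[
t(k)=\lceil\log\log(k+2)\rceil,\qquad R(k)=\lceil t(k)^{1+\eps}\rceil,\qquad\kappa=\nu/200 .
\]
The input is a $k$-claim $\Cl$ and an integer $q\ge R(k)$. Let $t=t(k)$. Let $G$ be a disjoint union of copies of the graph from Lemma~\ref{lem:graph}, with just enough copies that its number $N$ of edges satisfies $N\ge40q/(\kappa\nu)$. Since $q\ge R(k)$, we have $N=O(q)$. Let $D$ be the largest in-degree, let $k_0=k$, and let $k_{\ell+1}=\lceil\sqrt{2Dk_\ell}\rceil$. By \eqref{eq:deg}, all $k_\ell$ are at most $n^{0.31}$, and $k_t\le16D$.

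Each vertex $v$ will hold a $k_\ell$-claim $\Cl_{v,\ell}=(T_{v,\ell},\Lambda_{v,\ell},b_{v,\ell})$ for every $0\le\ell\le t$, where $\Cl_{v,0}=\Cl$.

\paragraph{The protocol $\texttt{Pipeline}$.} The vertices are processed in topological order, and the copies of a vertex are processed simultaneously. At a vertex $v$ the parties do the following.
\begin{enumerate}
\item \textbf{P + V}: For each $0\le\ell<t$, run $\texttt{Step}$ on the claims $\Cl_{u,\ell}$, one for each incoming edge $e=(u,v)$. This defines the table $T_{v,\ell+1}$ and the matrix $\Lambda_{v,\ell+1}$.

The $t$ runs are simultaneous. They use independent vectors $\gamma$, but they share the points $x_e,y_e,a_e^1,a_e^2$. Their $t$ tables $U^1$ are sent as one oracle $S_*^2\to\F^t$, and so are their tables $U^2$.
\item \textbf{P}: Send one symbol, the \emph{header} of $v$. It contains the vectors $b_{v,1},\dots,b_{v,t}$ and a message $P_v$ in the format of $\Cl_{v,t}$. Honestly, the vectors are the right-hand sides prescribed by \eqref{eq:step}, and $P_v$ is the message that $T_{v,t}$ evaluates.
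\end{enumerate}
If $v$ has no incoming edges, then its claims at levels $1,\dots,t$ have no equations, and its honest tables are zero.

At the end, the verifier performs one \emph{check} for each edge $e=(u,v)$. The check requires that:
\begin{itemize}
\item[(a)] for every $\ell<t$, the five entries of $b_{v,\ell+1}$ with index $e$ are those prescribed by \eqref{eq:step};
\item[(b)] $\Lambda_{u,t}P_u=b_{u,t}$ and $P_u(a_e^2)=T_{u,t}(a_e^2)$.
\end{itemize}

The check reads the table of $\Cl$ at one point, and it reads eight symbols sent by the prover. These are the two oracles of $u$ at $(x_e,y_e)$ and at $a_e^2$, the two oracles of $v$ at $a^1_e$ and $a_e^2$ respectively, and the two headers. The matrices $\Lambda_{v,\ell}$ depend only on the coins and on the matrix of $\Cl$. So, given the coins and $\Cl$, the check is a system of $O(t)$ affine equations in the eight symbols.

The width is $w=O(Dt+D^2)=O(t^2)$. The prover sends $O(qn^{4/5})$ symbols in $O(R(k))$ rounds.

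\begin{lemma}\label{lem:pipe}
If $\Cl$ is true, then the honest prover passes all checks. If $\Cl$ is false, then for every prover, except with probability $n^{-\kappa N}$, at least $\nu N$ checks fail.
\end{lemma}
\begin{proof}
For an honest prover, all claims $\Cl_{v,\ell}$ are true by induction on the vertices. This gives completeness.

Assume that $\Cl$ is false, and consider an edge $e=(u,v)$. The claims of $u$ and the message $P_u$ are fixed before $v$ is processed. Call $e$ lucky in a phase if it is lucky in that phase in one of the $t$ runs of $\texttt{Step}$ at $v$. Also call it lucky in phase 3 if $\Cl_{u,t}$ is false and (b) nevertheless holds. The latter has probability at most $\theta_*^3$ over $a_e^2$.

Each run sees correctly distributed coins. By Lemma~\ref{lem:step} and a union bound over the runs, $e$ is therefore lucky in a given phase with probability at most $4t\theta_*$, given any preceding transcript. Within one verifier message, the events for different edges depend on disjoint sets of coins. By induction on the rounds, any $j$ specified pairs (edge, phase) are all lucky with probability at most $(4t\theta_*)^j$. There are $3N$ pairs, so the probability that at least $\nu N$ edges are lucky in some phase is at most
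\[
2^{3N}(4t\theta_*)^{\nu N}\le n^{-\kappa N}.
\]
Here we used $t=O(\log\log n)$ and $\theta_*=n^{-1/100}$.

Call an edge \emph{clean} if it is never lucky and its check passes. Let $(u,v)$ be clean, and let $\Cl_{u,\ell}$ be false with $\ell<t$. By (a), the claim $\Cl_{v,\ell+1}$ contains the five equations \eqref{eq:step} of this edge. By Lemma~\ref{lem:step} it is then false, whatever its other equations are.

Suppose that $u_0,\dots,u_{t+1}$ is a path of clean edges. The claim $\Cl_{u_0,0}$ is false, and hence so is $\Cl_{u_t,t}$. But then the last edge is lucky or violates (b), a contradiction. So the edges that are not clean meet all paths of $t+1$ edges. Applying Lemma~\ref{lem:graph} in each copy shows that there are more than $2\nu N$ of them. If fewer than $\nu N$ edges are lucky, then at least $\nu N$ checks fail.
\end{proof}

\section{Reducing the Alphabet}

\begin{lemma}\label{lem:alpha}
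There is a constant $k_*$ such that the following holds for $k_*<k\le n^{0.31}$ and integers $R(k)\le q<2R(k)$. There is a protocol that reduces a $k$-claim to a $\lfloor\log k\rfloor$-claim, with width $1$, $O(q)$ queries, length $O(qn^{0.85})$ and $O(R(k))$ rounds. With an honest prover, a true claim yields a true claim. With any prover, a false claim yields a false claim, except with probability $2n^{-q}$.
\end{lemma}
\begin{proof}
Pad all symbols of $\texttt{Pipeline}$ to width $w$. Fix $S_0\subseteq\F$ of size $\lceil n^{1/20}\rceil$. Encode $\sigma\in\F^w$ by the function $\widehat\sigma\colon S_0\to\F$ that evaluates the polynomial with coefficient vector $\sigma$. The protocol is as follows.
\begin{enumerate}
\item \textbf{P + V}: Run the interaction of $\texttt{Pipeline}$. In place of the symbol at each position $j$, the prover sends a function $F_j\colon S_0\to\F$, which honestly is its encoding.
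\item \textbf{P}: Let $J$ be the set of at most $8N$ positions read by the checks. Send a table $T^*$ in the format of a $\lfloor\log k\rfloor$-claim. Honestly, it evaluates a message whose coefficients list the symbols $(\sigma_j)_{j\in J}$.
\item \textbf{V}: Send a random $\zeta_e\in S_0$ for each edge $e$. Query $F_j(\zeta_e)$ for each position $j$ read by the check of $e$. Also make the queries of the checks to the input table.
\end{enumerate}
The output claim has the table $T^*$. Its equations state that the listed symbols satisfy all checks, and that $\widehat\sigma_j(\zeta_e)=F_j(\zeta_e)$ for all queried pairs $(j,e)$. There are $O(Nt)\le n$ equations. The symbols occupy $8Nw=O(t^4)$ coefficients, so they fit in the message if $k_*$ is large enough. Completeness and the stated costs follow.

Now let the input claim be false, and fix a deterministic prover. Put $\beta=n^{-\kappa/20}$, and let $L_j$ be the set of $\sigma$ for which $\widehat\sigma$ has agreement at least $\beta$ with $F_j$. Since $w/|S_0|\le\beta^2/2$, Lemma~\ref{lem:johnson} gives $|L_j|\le2/\beta$. Let $\mathcal E$ be the event, determined by step 1, that some assignment $(\sigma_j)_{j\in J}$ has the following two properties. It satisfies all checks, and fewer than $\nu N$ checks read a position $j$ with $\sigma_j\notin L_j$.

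To bound $\Pr[\mathcal E]$, consider a prover for $\texttt{Pipeline}$ that simulates the given one. At each position $j$ it sends an independent uniform member of $L_j$, or $0$ if $L_j$ is empty. Fix verifier coins for which $\mathcal E$ holds, and an assignment that witnesses this. With probability at least $(\beta/2)^{8N}$, the new prover sends $\sigma_j$ at every $j\in J$ with $\sigma_j\in L_j$. In that case fewer than $\nu N$ checks fail. By Lemma~\ref{lem:pipe},
\[
\Pr[\mathcal E]\le(2/\beta)^{8N}n^{-\kappa N}\le n^{-\kappa N/2}\le n^{-q}.
\]

Suppose that $\mathcal E$ does not occur. Consider a member of $\List(T^*)$ whose listed symbols satisfy all checks. At least $\nu N$ checks read a position $j$ with $\sigma_j\notin L_j$. The points $\zeta_e$ are independent, so this member satisfies the remaining equations with probability at most $\beta^{\nu N}\le n^{-2q}$. Since $|\List(T^*)|\le n$, the output claim is false except with probability $n^{1-2q}\le n^{-q}$.
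\end{proof}

\begin{thm}\label{thm:claims}
Let $c\ge1$, $k\le n^{0.31}$ and $q\ge R(k)$ be integers. There is a protocol $\Pi_c(k,q)$ for $k$-claims with the following guarantees.
\begin{itemize}
\item Completeness: true claims are always accepted when the prover is honest.
\item Soundness: false claims are accepted with probability at most $(3^c/n)^q$.
\item Query complexity: $O(cq)$.
\item Width: $O(\log^{(c)}k)$.
\item Length: $O(cq\,n^{0.85})$.
\item Round complexity: $O(R(k)+c\,R(\lceil\log k\rceil))$.
\end{itemize}
\end{thm}
\begin{proof}
We use induction on $c$. If $c=1$ or $k\le k_*$, run $\texttt{Pipeline}$ and accept if all checks pass. The error is at most $n^{-\kappa N}\le n^{-q}$. The width $O(t^2)$ is $O(\log^{(1)}k)$, and it is constant if $k\le k_*$.

Otherwise write $q=q_1+\dots+q_m$ with $R(k)\le q_i<2R(k)$. In parallel for each $i$, apply Lemma~\ref{lem:alpha} with parameter $q_i$, and then run $\Pi_{c-1}(\lfloor\log k\rfloor,q_i)$ on its output. Accept if all $m$ branches accept. Branch $i$ accepts a false claim with probability at most
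\[
2n^{-q_i}+(3^{c-1}/n)^{q_i}\le(3^c/n)^{q_i},
\]
and these bounds multiply.

Since $\sum_iq_i=q$, each level of the induction adds $O(q)$ queries and $O(qn^{0.85})$ length in total, with constants that do not depend on $c$. Only the last level has width greater than $1$. Each level takes $O(R(k'))$ rounds, where $k'$ is its degree parameter, and $k'\le\log k$ at all levels after the first.
\end{proof}

\section{IOPs for $\rics$}

\subsection{Algebraization}
\begin{lemma}\label{lem:arith}
Let $2\le B\le n^{1/10}$ and $1\le\lambda\le2n^{1/10}$. There is a protocol that reduces an $\rics$ instance to a $k'$-claim with $k'=O(n^{0.3})$. It has four verifier messages, width $1$, length $O(Bn)$ and $O(\lceil\lambda/\log B\rceil)$ queries.

For a satisfiable instance and an honest prover, the output claim is true. For an unsatisfiable instance, each verifier message has a bad event of conditional probability at most $2^{-\lambda}$, and the output claim is false if none of them occurs.
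\end{lemma}
\begin{proof}
Let $k=\lceil\sqrt n\rceil$, $\theta=B^{-1/16}/24$ and $r=\lceil48\lambda/\log B\rceil$. Take $S\subseteq\F$ of size $\lceil16k/\theta^8\rceil=O(\sqrt{Bn})$. Then $(k,S,\theta)$ is a format, and $\theta_*\le\theta$.

Fix $I\subseteq\F$ of size $n$, and let $V_I=\prod_{a\in I}(X-a)$. For $z\in\F^n$, let $f^z_j$ be the polynomial of degree less than $n$ whose values on $I$ are $M_jz$. It depends linearly on $z$. A vector $z$ with $z_1=1$ satisfies the instance if and only if $f^z_1f^z_2-f_3^z=V_I\,g$ for some $g$ of degree less than $n$. We regard the first $n$ coefficients of the two polynomials of a message as such a pair $(z,g)$.
\begin{enumerate}
\item \textbf{P}: Send a table $T$ in the format $(k,S,\theta)$. Honestly, it evaluates a message listing a satisfying pair $(z,g)$.
\item \textbf{V}: Send random $\xi_1,\dots,\xi_r\in\F$.
\item \textbf{P}: Send $s_{i,j}\in\F$ for $i\le r$ and $j\le3$. Honestly, $s_{i,j}=f_j^z(\xi_i)$.
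\item \textbf{P + V}: The verifier reads these values and forms the claim with table $T$ and equations
\[
z_1=1,\qquad f_j^z(\xi_i)=s_{i,j},\qquad V_I(\xi_i)g(\xi_i)=s_{i,1}s_{i,2}-s_{i,3}.
\]
The parties apply $\texttt{Step}$ to $r$ copies of this claim, with output format $(k',S_*,\theta_*)$, where $k'=\lceil\sqrt{2rk}\rceil=O(n^{0.3})$.
\end{enumerate}
Completeness and the costs are immediate.

Suppose that the instance is unsatisfiable. For every member of $\List(T)$ with $z_1=1$, the polynomial $f_1^zf_2^z-f_3^z-V_Ig$ is nonzero and has degree less than $2n$. Let the first bad event be that one of these polynomials vanishes at all $\xi_i$. Its probability is at most $n(2n/|\F|)^r\le n^{-r}\le2^{-\lambda}$. If it does not occur, then the claim formed in step 4 is false for every choice of the $s_{i,j}$. Corollary~\ref{cor:rep} supplies the other three bad events, each of probability at most $B^{-r/48}\le2^{-\lambda}$.
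\end{proof}

For $n^{1/10}<B\le n$ we use the protocols for $B=n^{1/10}$, which changes $\log B$ by at most a factor of $10$. We therefore assume below that $B\le n^{1/10}$.

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:np}}
Apply Lemma~\ref{lem:arith} with parameter $\lambda+3$. For an unsatisfiable instance, the output claim is false except with probability $2^{-\lambda-1}$. Then run $\Pi_c(k',q)$ with
\[
q=\max\big(R(k'),\ \lceil2(\lambda+1)/\log n\rceil\big).
\]
Since $3^c\le\sqrt n$, it accepts a false claim with probability at most $n^{-q/2}\le2^{-\lambda-1}$.

This second part has length $O(cq\,n^{0.85})=o(n)$ and width $O(\log^{(c)}n)$. It makes $O(cq)$ queries. Since $c\le\log^*n$, it has $O((\log\log n)^{1+\eps})$ rounds. Both parties only perform linear algebra and polynomial arithmetic of polynomial size. This proves Theorem~\ref{thm:main}.

For the corollary, reduce the language to $\rics$ of size $n'=\poly(n)$, padded so that $n'\ge\max(n,(q\log n)^{10})$. Use a field of characteristic $2$ whose size is between $n'^4$ and $2n'^4$. Apply the theorem with $B=n'$ and $\lambda=q\log n$, and with $c$ either constant or $\log^*n'$. \qed

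\subsection{Proof of Theorem~\ref{thm:rbr}}
\paragraph{Constant rounds.} We use the following PCP of proximity \cite{BS,Din}. For each constant $\delta>0$, a Boolean circuit of size $m$ has a verifier that makes $O(1)$ queries to an input and to a binary proof of length $m\cdot\poly(\log m)$. Every satisfying input has an efficiently computable proof that is always accepted. An input that is $\delta$-far from all satisfying inputs is rejected with probability at least $1/2$, whatever the proof.

Run the protocol of Lemma~\ref{lem:arith} with $B=2$, but choose the output format $(k',S',\theta)$ with $|S'|=\lceil16k'/\theta^8\rceil=O(n^{0.3})$. This is allowed in $\texttt{Step}$, and the analysis is unchanged. Encode each entry of the output table with a systematic binary linear code of constant rate and constant relative distance.

Consider the circuit that accepts exactly the encodings of tables for which the output claim is true. It interpolates a message from a $k'\times k'$ subgrid, evaluates the message on $S'^2$, compares the result with the table, and tests the equations. This takes $O(|S'|^3+rk'^2)=O(n^{0.9})$ field operations. If the claim is false, then the encoded table is $\Omega(1)$-far from all satisfying inputs.

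The prover sends the proof of proximity for this circuit, which has length $o(n)$. The verifier runs $\lceil\lambda\rceil$ independent tests, simulating each query to the encoded table with two queries. The last bad event is that all tests accept a false claim, and it has probability at most $2^{-\lambda}$.

\paragraph{General length.} Apply Lemma~\ref{lem:arith}, and put $r=\lceil600\lambda/\log n\rceil$. Then apply $\texttt{Step}$ $t(k')$ times in sequence, each time to $r$ copies of the current claim. By Corollary~\ref{cor:rep}, every bad event has probability at most $(24\theta_*)^{r/3}\le2^{-\lambda}$. By \eqref{eq:deg}, the final degree parameter is at most $16r$.

The prover sends the final message in $O(r)$ symbols of width $r$. The verifier reads it, tests the equations, and compares it with the table at $r$ random points. A false claim survives this with probability at most $\theta_*^{3r}\le2^{-\lambda}$. After Lemma~\ref{lem:arith}, the protocol makes $O(r\log\log n)$ queries and has length $o(n)$. \qed

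\section{The Lower Bound: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
Let $q$ be the query complexity, and put $p=1/(B\log^2n)$. Suppose that the conclusion fails for all large $n$. Then $p^q>4\cdot2^{-\lambda}$ and $q<\lambda$.

Choose a set $J$ of proof positions, including each one independently with probability $p$. Conditioned on containing any $q$ given positions, $J$ holds $O(n/\log n)$ bits in expectation. Call $J$ \emph{small} if it holds at most twice this bound.

Consider the game in which $J$ is announced first and the prover sends only the symbols in $J$. The verifier rejects if $J$ is not small or if it needs a symbol outside $J$, and otherwise it decides as before. On an unsatisfiable instance, the value of this game is at most $2^{-\lambda}$. On a satisfiable instance, Markov's inequality shows that the honest prover wins with probability at least $p^q/2>2\cdot2^{-\lambda}$.

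To estimate the value, replace each random move by $\lceil n^34^\lambda\rceil$ independent samples, and maximize over all prover moves. The resulting tree has $2^{O(n/\log n)}$ nodes and depth $O(n^{1/10})$. By Hoeffding's inequality and a union bound, with high probability the sampled children of every random node have an average true value within $2^{-\lambda}/n$ of the true value of that node. These errors add up along the depth, so the value of the tree is within $2^{-\lambda}/4$ of the value of the game.

This decides $\rics$ in randomized time $2^{O(n/\log n)}$. A 3SAT formula with $m$ clauses reduces to an $\rics$ instance of size $O(m)$. By the sparsification lemma \cite{IPZ}, this contradicts the randomized exponential time hypothesis. \qed

\end{document}
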